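\documentclass{amsart}
\usepackage{amsfonts,amssymb}

\title{Linear charts for spaces of maps with the Whitney topology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{46A13, 46T10, 54C35, 54H11, 57N20, 58D15}
\keywords{Function space, Whitney (graph) topology, topological group,
box product, small box product, extension operator, LF-space.}

\newcommand{\IR}{\mathbb R}
\newcommand{\IN}{\mathbb N}
\newcommand{\U}{\mathcal U}
\newcommand{\V}{\mathcal V}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\tint}{\operatorname{int}}
\newcommand{\cbox}{\boxdot}
\newcommand{\id}{\mathrm{id}}
\newcommand{\eps}{\varepsilon}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}

\begin{abstract}
Let $X$ be a non-compact locally compact Polish space and $G$ a non-discrete
Polish ANR group. Banakh, Mine, Sakai and Yagasaki determined the local
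topological type of the pair $(C(X,G),C_c(X,G))$ in the Whitney topology, and its
global type when $G$ is an AR. We give a short proof of their theorem. A chart of
$G$ replaces the target by a Hilbert space $E$, and one linear change of variables
$\id-N$ with $N^2=0$ turns $C(X,E)$ into a box product of Banach spaces. We also
give direct proofs of their results on the contractibility and paracompactness of
$C_c(X,G)$.
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the topological types of groups of maps on a non-compact
space. We write $C(X,Y)$ for the set of continuous maps $X\to Y$ with the
{\em Whitney} (or {\em graph}) {\em topology}. If $Y$ has a base point $*$, then
$\supp(f)$ is the closure of $\{x: f(x)\ne *\}$, and $C_c(X,Y)$ is the subspace of
maps with compact support. The base point of a group is its unit. {\em Polish}
means separable and completely metrizable.

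For a non-discrete compact metrizable $X$ and a Polish ANR $Y$ without isolated
points, Sakai \cite{Sa} proved that $C(X,Y)$ is an $l_2$-manifold. (An
{\em $M$-manifold} is a paracompact Hausdorff space locally homeomorphic to $M$.)
Banakh, Mine, Sakai and Yagasaki \cite{BMSY} treated non-compact $X$ when the
target is a group. Their models are built from the pairs
$(\square,\cbox)^\IN E=(\square^\IN E,\cbox^\IN E)$ of box and small box powers,
recalled in Section~2, and from the direct limit $\IR^\infty$ of the spaces
$\IR^n$. Following them, we call $X$ {\em end-discrete} if some compact subset of
$X$ has discrete complement. The sign $\approx$ stands for a homeomorphism of
spaces or of pairs. We give new proofs of both of their main theorems.

\begin{theorem}[{\cite[Theorem 1.1]{BMSY}}]\label{thm_pair}
Suppose $X$ is a non-compact locally compact Polish space and $G$ is a
non-discrete Polish ANR group. Define the pair $(M,M_c)$ to be
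\begin{enumerate}
\item $(\square,\cbox)^\IN l_2$, if $X$ is not end-discrete or $G$ is not locally
compact;
\item $(l_2\times\square^\IN\IR,\ l_2\times\cbox^\IN\IR)$, if $G$ is locally
compact and $X$ is end-discrete but not discrete;
\item $(\square,\cbox)^\IN\IR$, if $G$ is locally compact and $X$ is discrete.
\end{enumerate}
Then every $f\in C_c(X,G)$ has an open neighborhood $\U$ in $C(X,G)$ with
$$(\U,\ \U\cap C_c(X,G))\approx(M,M_c).$$
When $G$ is an AR, one can take $\U=C(X,G)$.
\end{theorem}

The local homeomorphism of pairs in \cite{BMSY} is required at the same points
$f$, and only needs to map $\U$ onto an open subset of $M$.

\begin{theorem}[{\cite[Theorem 1.2]{BMSY}}]\label{thm_Cc}
Suppose $X$ is a non-compact locally compact Polish space.
\begin{enumerate}
\item For every (locally) contractible Hausdorff topological group $G$, the space
$C_c(X,G)$ is (locally) contractible.
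\item For a non-discrete Polish ANR group $G$, put $F=\IR^\infty$ if $X$ is
discrete and $G$ is locally compact, and $F=\IR^\infty\times l_2$ otherwise. Then
$C_c(X,G)$ is an $F$-manifold, and $C_c(X,G)\approx F$ when $G$ is an AR.
\end{enumerate}
\end{theorem}

The proof in \cite{BMSY} takes place in the topological group $C(X,G)$. It cuts
$X$ into compact shells, factors a map near the unit into an even and an odd part
by means of locally defined extension maps, and recognizes the resulting spaces
of $G$-valued maps by a relative version of Sakai's theorem. Contractibility and
paracompactness are then derived from a second factorization, which leads to local
sections over a tower of subgroups and to direct limits. Later, Banakh, Mine,
Repov\v s, Sakai and Yagasaki \cite{BMRSY} found general criteria for a union of
a tower of groups to be locally homeomorphic to an LF-space. These rest on the
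theory of uniform direct limits, and they concern groups like $C_c(X,G)$ rather
than the pair.

We linearize before we cut. A chart of $G$ reduces Theorem~\ref{thm_pair} to maps
into a Hilbert space. Such a map is a sequence of maps on the shells, each
agreeing with the preceding one on their common boundary. An operator $\id-N$
with $N^2=0$ converts these linked conditions into the independent conditions that
each term vanish on the inner boundary of its shell
(Proposition~\ref{prop_linear}). This leaves a box product of Banach spaces. We
need neither Sakai's theorem, nor local sections, nor towers of subgroups, nor
even the continuity of multiplication in $C(X,G)$.

Beyond elementary topology, the proof of Theorem~\ref{thm_pair} quotes only the
classical theorem that Polish ANR groups are manifolds (Theorem~\ref{thm_group}),
and applies it only to $G$ and to Banach spaces. The original proof quotes this
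theorem too, needing it for end-discrete $X$; here it is used for every $X$. For
Theorem~\ref{thm_Cc} we also quote, as \cite{BMSY} does, Mankiewicz's description
of the model spaces.

The individual tools are known. Cutting into shells and correcting by an extension
is taken from \cite{BMSY}. Charts obtained by composition, and restriction maps
into box products, are standard for Lie groups and manifolds of mappings; see
\cite[Sections 1 and 10]{Gl}. Splitting a function space by a linear extension
operator goes back to Borsuk \cite{Bo}, and is familiar from representations of
test function spaces as direct sums (cf.\ \cite{Va}). Our contribution is the
shorter proof assembled from them.

\section{Box products and Polish ANR groups}

This section fixes notation and states the results that we quote. Let
$\IN=\{1,2,\dots\}$. For pointed spaces $Y_n$, the {\em box product}
$\square_nY_n$ is the set $\prod_{n\in\IN}Y_n$, with the products of open sets as
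a base. The sequences that equal the base point from some index on form the
{\em small box product} $\cbox_nY_n\subset\square_nY_n$. We write
$(\square,\cbox)_nY_n$ for this pair, and $(\square,\cbox)^\IN Y$ if all $Y_n=Y$.
Three facts are immediate from the definition.
\begin{itemize}
\item[(B1)] Pointed homeomorphisms $Y_n\approx Z_n$ give
$(\square,\cbox)_nY_n\approx(\square,\cbox)_nZ_n$.
\item[(B2)] One may split off the first factor, or group the factors into finite
blocks. In particular,
$(\square,\cbox)_n\IR^{k_n}\approx(\square,\cbox)^\IN\IR$ for any $k_n\in\IN$.
\item[(B3)] Addition and subtraction are continuous in a box product of Banach
spaces, and the small box product is a subgroup.
\end{itemize}

The next theorem is due to Dobrowolski and Toru\'nczyk \cite{DT}; its locally
compact case comes from the solution of Hilbert's fifth problem
\cite{Gle,Ho,Iw,MZ}. See also \cite[Theorems 1.1 and 1.2]{BMRSY}.

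\begin{theorem}\label{thm_group}
A Polish ANR group $G$ is locally homeomorphic to $E$, where $E=\IR^m$ for some
$m\ge0$ if $G$ is locally compact, and $E=l_2$ otherwise. If $G$ is an AR, then
$G\approx E$.
\end{theorem}

Banach spaces are ARs, so this includes Kadec's theorem \cite{Ka} that every
separable infinite-dimensional Banach space is homeomorphic to $l_2$.

A small box product of Banach spaces is their locally convex direct sum. The
classification of LF-spaces therefore contains the following.

\begin{theorem}[\cite{Man}]\label{thm_Man}
$\cbox^\IN\IR\approx\IR^\infty$ and\/ $\cbox^\IN l_2\approx\IR^\infty\times l_2$.
\end{theorem}

\section{The space $C(X,Y)$}

\subsection{Neighborhoods of graphs}

Write $\Gamma_f\subset X\times Y$ for the graph of $f$. By definition, the sets
$\langle W\rangle=\{f\in C(X,Y):\Gamma_f\subset W\}$, with $W$ open in
$X\times Y$, form a base of the Whitney topology. The first lemma lets us change
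the target. For translations and inversion it appears in
\cite[Lemma 3.1]{BMSY}.

\begin{lemma}\label{lem_chart}
Let $\Theta:X\times Y\to X\times Z$ be an open embedding of the form
$\Theta(x,y)=(x,\theta(x,y))$. Then
$$\Theta_*:C(X,Y)\to C(X,Z),\qquad \Theta_*(u)(x)=\theta(x,u(x)),$$
is a homeomorphism onto the open set $\langle\Theta(X\times Y)\rangle$.
\end{lemma}

\begin{proof}
We have $\Gamma_{\Theta_*(u)}=\Theta(\Gamma_u)$, so $\Theta_*$ is injective and
$\Theta_*^{-1}\langle W'\rangle=\langle\Theta^{-1}(W')\rangle$ for open
$W'\subset X\times Z$. If $g\in\langle\Theta(X\times Y)\rangle$, then
$\Theta^{-1}(\Gamma_g)$ is the graph of a continuous map. Hence
$\Theta_*\langle W\rangle=\langle\Theta(W)\rangle$ for open $W\subset X\times Y$.
\end{proof}

The second lemma lets us cut the domain. When $L$ is compact metrizable and $Y$
is a metric space, the topology of $C(L,Y)$ is that of the sup-metric.

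\begin{lemma}\label{lem_cut}
Let $(L_n)_{n\in\IN}$ be a locally finite cover of a metrizable space $X$ by
compact sets, and $(Y,d)$ a pointed metric space. Then
$$r:C(X,Y)\to\square_nC(L_n,Y),\qquad r(f)=(f|_{L_n})_n,$$
is an embedding onto the set of sequences whose terms agree on all overlaps
$L_m\cap L_n$. Moreover, $f\in C_c(X,Y)$ if and only if
$r(f)\in\cbox_nC(L_n,Y)$.
\end{lemma}

\begin{proof}
The map $r$ is injective. Its image is as stated, since continuous maps can be
pasted along a locally finite closed cover. The last assertion holds because each
$L_n$ is compact and a compact set meets only finitely many $L_n$.

For $f\in C(X,Y)$ and a sequence $\eps=(\eps_n)$ of positive numbers, put
$$W_\eps=(X\times Y)\setminus
\bigcup_n\{(x,y)\in L_n\times Y: d(y,f(x))\ge\eps_n\}.$$
This set is open by local finiteness, and it contains $\Gamma_f$. Every open set
$W\supset\Gamma_f$ contains some $W_\eps$, because the part of $\Gamma_f$ over
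each $L_n$ is compact. So the sets $\langle W_\eps\rangle$ form a neighborhood
base at $f$. By compactness of $L_n$ again, $\langle W_\eps\rangle$ is the
preimage under $r$ of the product of the open $\eps_n$-balls about the maps
$f|_{L_n}$. Thus $r$ is an embedding.
\end{proof}

\subsection{Compact domains}

In this subsection $(L,d)$ is a compact metric space, $S\subset L$ is closed, and
$E$ is a Banach space. We put
$$C_0(L,S;E)=\{u\in C(L,E):u|_S=0\}.$$
The following is an easy case of the Borsuk--Dugundji theorem \cite{Bo,Du}. For
completeness we include the textbook formula (cf.\ \cite[\S1]{De}).

\begin{lemma}\label{lem_ext}
If $S'\subset L$ is closed and disjoint from $S$, there is a continuous linear map
$T:C(S,E)\to C(L,E)$ with $Tv|_S=v$ and $Tv|_{S'}=0$ for all $v$.
\end{lemma}

\begin{proof}
We may assume that $A=S\cup S'$ is non-empty. Fix a dense sequence $(a_k)$ in $A$,
with repetitions allowed. Extend $v$ by zero over $S'$, put $Tv=v$ on $A$, and for
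$x\notin A$ put
$$Tv(x)=\frac{\sum_kw_k(x)v(a_k)}{\sum_kw_k(x)},\qquad
w_k(x)=2^{-k}\max\{0,\ 2d(x,A)-d(x,a_k)\}.$$
Both series converge uniformly and the denominator is positive, so $Tv$ is
continuous off $A$. If $a\in A$ and $w_k(x)>0$, then $d(a,a_k)<3d(a,x)$. Thus
$Tv(x)$ is an average of values of $v$ at points within $3d(a,x)$ of $a$, and $Tv$
is continuous at $a$. Finally, $T$ is linear and $\|Tv\|\le\|v\|$.
\end{proof}

\begin{lemma}\label{lem_factor}
Suppose $E\ne0$ is separable and $D=L\setminus S$ is non-empty. If $D$ is finite
and $\dim E<\infty$, then $C_0(L,S;E)\approx\IR^k$ for some $k\ge1$. Otherwise
$C_0(L,S;E)\approx l_2$. The homeomorphisms can be chosen to preserve $0$.
\end{lemma}

\begin{proof}
The space $C_0(L,S;E)$ is a separable Banach space. Its elements are determined by
their values on $D$, and by Urysohn's lemma these values can be prescribed on any
finite subset of $D$. So its dimension is $|D|\cdot\dim E$ if both factors are
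finite, and is infinite otherwise. Apply Kadec's theorem in the latter case, and
compose with a translation.
\end{proof}

\section{Topological types of $C(X,G)$ and $C_c(X,G)$}

From now on $X$ is a non-compact locally compact Polish space. Such a space has an
{\em exhaustion}, that is, a cover by compact sets $K_n$ $(n\in\IN)$ with
$K_n\subset\tint K_{n+1}$ and $K_{n-1}\ne K_n$, where $K_0=\emptyset$. Every
compact set lies in some $\tint K_n$, and every subsequence of an exhaustion is an
exhaustion. Put
$$L_n=K_n\setminus\tint K_{n-1},\qquad S_n=K_n\setminus\tint K_n,\qquad
D_n=K_n\setminus K_{n-1},$$
and $S_0=\emptyset$. The shells $L_n$ form a locally finite compact cover of $X$.
The only overlaps of distinct shells are $L_{n-1}\cap L_n=S_{n-1}$. The sets
$S_{n-1}$ and $S_n$ are disjoint closed subsets of $L_n$, and
$L_n\setminus S_{n-1}=D_n$.

\begin{proposition}\label{prop_linear}
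For every Banach space $E$ and every exhaustion of $X$,
$$(C(X,E),C_c(X,E))\approx(\square,\cbox)_nB_n,\qquad\text{where }
B_n=C_0(L_n,S_{n-1};E).$$
\end{proposition}

\begin{proof}
Let $(P,P_c)=(\square,\cbox)_nC(L_n,E)$. Lemma~\ref{lem_cut} identifies the
left-hand pair with $(Q,Q\cap P_c)$, where
$$Q=\{u\in P: u_n=u_{n-1}\text{ on }S_{n-1}\text{ for all }n\ge2\}.$$
For $n\ge2$, Lemma~\ref{lem_ext} gives a continuous linear extension operator
$T_n:C(S_{n-1},E)\to C(L_n,E)$ whose values vanish on $S_n$. Define a linear map
$N:P\to P$ by
$$(Nu)_1=0,\qquad (Nu)_n=T_n(u_{n-1}|_{S_{n-1}})\quad(n\ge2).$$
The preimage of an open box under $N$ is an open box or is empty, so $N$ is
continuous. Clearly $N(P_c)\subset P_c$. Since $(Nu)_n$ vanishes on $S_n$ for
every $n$, we have $N^2=0$. By (B3), $\id-N$ is therefore a homeomorphism of the
pair $(P,P_c)$, with inverse $\id+N$. Finally,
$$(u-Nu)_n=u_n-u_{n-1}\quad\text{on }S_{n-1}\qquad(n\ge2).$$
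Hence $u\in Q$ if and only if $u-Nu\in\square_nB_n$.
\end{proof}

\begin{proof}[\bf Proof of Theorem~\ref{thm_pair}]
Take $E$ as in Theorem~\ref{thm_group}; since $G$ is non-discrete, $E\ne0$. Open
balls of $E$ are homeomorphic to $E$, so there is an open embedding
$\varphi:E\to G$, which we choose to be onto if $G$ is an AR. After a translation,
$\varphi(0)$ is the unit $e$. Given $f\in C_c(X,G)$, apply Lemma~\ref{lem_chart}
to $\Theta(x,y)=(x,f(x)\varphi(y))$. We get a homeomorphism
$$u\mapsto f\cdot(\varphi\circ u)$$
of $C(X,E)$ onto an open neighborhood $\U$ of $f$, and $\U=C(X,G)$ if $\varphi$ is
onto. Outside the compact set $\supp(f)$, we have $f(x)\varphi(u(x))=e$ exactly
when $u(x)=0$. So, by Proposition~\ref{prop_linear},
$$(\U,\ \U\cap C_c(X,G))\approx(C(X,E),C_c(X,E))\approx(\square,\cbox)_nB_n$$
for every exhaustion. We now read off the factors from Lemma~\ref{lem_factor}.

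(1) If $G$ is not locally compact, then $E=l_2$, and all $B_n\approx l_2$. Suppose
$X$ is not end-discrete. Then each $X\setminus K_n$ contains a non-isolated point.
For large $j$ the set $K_j\setminus K_n$ is a neighborhood of that point, hence
infinite. Passing to a subsequence we make every $D_n$ infinite, and again all
$B_n\approx l_2$.

(2), (3) Here $\dim E<\infty$, and we can choose the exhaustion so that
$\tint K_1$ contains all non-isolated points of $X$. For $n\ge2$ the shell $L_n$
is compact and discrete, hence finite, so $B_n\approx\IR^{k_n}$ with $k_n\ge1$. In
case (2) the set $D_1=K_1$ is infinite and $B_1\approx l_2$. In case (3) it is
finite and $B_1\approx\IR^{k_1}$ with $k_1\ge1$.

In each case (B1) and (B2) give $(\square,\cbox)_nB_n\approx(M,M_c)$.
\end{proof}

\begin{proof}[\bf Proof of Theorem~\ref{thm_Cc}]
(1) Take an open neighborhood $V$ of $e$ and a homotopy $h_t:V\to G$ from the
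inclusion to a constant map, with $V=G$ if $G$ is contractible. Replacing $h_t(y)$
by $h_t(e)^{-1}h_t(y)$, we may assume that $h_t(e)=e$ for all $t$. On the open set
$\V=C_c(X,G)\cap\langle X\times V\rangle$ of $C_c(X,G)$ define
$$H:\V\times[0,1]\to C_c(X,G),\qquad H(f,t)=h_t\circ f.$$
To check continuity, let $H(f,s)\in\langle W\rangle$ with $W$ open. Since
$\supp(f)$ is compact, $s$ has a compact neighborhood $J$ in $[0,1]$ such that
$(x,h_t(f(x)))\in W$ for all $t\in J$ and $x\in\supp(f)$. The same holds for
$x\notin\supp(f)$, where this point does not depend on $t$. Thus $\Gamma_f$ lies
in
$$W'=\{(x,y)\in X\times V:(x,h_t(y))\in W\text{ for all }t\in J\},$$
which is open because $J$ is compact. As $H$ maps
$(\V\cap\langle W'\rangle)\times J$ into $\langle W\rangle$, it is continuous.

The homotopy $H$ contracts $\V$ to the constant map $\widehat e$ and keeps
$\widehat e$ fixed. If $V=G$, this proves contractibility. In general, by
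compactness of $[0,1]$, each neighborhood $\U$ of $\widehat e$ in $C_c(X,G)$
contains $H(\U'\times[0,1])$ for some neighborhood $\U'$ of $\widehat e$. So
$C_c(X,G)$ is locally contractible at $\widehat e$. Its left translations are
homeomorphisms by Lemma~\ref{lem_chart}, so the same is true at every point.

(2) Theorems~\ref{thm_pair} and~\ref{thm_Man} give the local and the global
homeomorphisms. It remains to see that $C_c(X,G)$ is paracompact and Hausdorff,
which is the content of the next proposition.
\end{proof}

\begin{proposition}\label{prop_para}
For a pointed separable metrizable space $Y$, the space $C_c(X,Y)$ is Hausdorff,
regular and Lindel\"of, hence paracompact.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem_cut}, $C_c(X,Y)$ embeds in $Z=\cbox_nC(L_n,Y)$. A box product of
metric spaces is Hausdorff and regular, since products of closed balls are closed
and form neighborhood bases. Also, $Z$ is the union of countably many separable
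metrizable subspaces, namely the finite products $\prod_{n\le k}C(L_n,Y)$. So
every subspace of $Z$ is Lindel\"of.
\end{proof}

\end{document}
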